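\documentclass[12pt,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Spinning Q-Wheels: Solitons with Arbitrary $J/Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that a complex scalar field with a sextic self-interaction in
$3+1$ dimensional Minkowski space has exact stationary solitons whose ratio
of angular momentum to charge is any prescribed real number. The rule
$J=NQ$ obeyed by the known spinning Q-balls is therefore not a consequence
of the field equations. One can instead prescribe $J$ itself, and it may be
arbitrarily small. The solutions are wheel-shaped bound states of many
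Q-balls, with a static energy density and a current along the rim, and they
occur in every part of the allowed frequency range. We also point out that
the spinning Q-balls of odd parity found numerically are not solutions of
the continuum theory.
\end{abstract}

\maketitle

\section{Introduction}

Non-linear field theories can support lumps of energy that hold together
for all times, and one would like to know how such lumps may rotate. A
rigid body can be given any angular momentum. For a soliton this is far
from clear, since a rotating deformation tends to emit waves. The question
is which values the integral
\begin{equation}
J=\int T_{0\varphi}\,\ud^3x
\end{equation}
can take on regular, finite energy solutions with a time-independent
energy-momentum tensor.

The best studied case is that of Coleman's Q-balls \cite{Coleman}. Volkov
and W\"ohnert \cite{VW} gave numerical evidence that these have spinning
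counterparts, for which
\begin{equation}
\label{old}
\Phi=\phi(r,\vartheta)\,e^{i\omega t+iN\varphi},\qquad J=NQ,\qquad
N\in\mathbb{Z},
\end{equation}
where $Q$ is the Noether charge. They reported solutions of both parities
under reflection in the equatorial plane. The computations were extended in
\cite{KKL,KKLS} and are reviewed in \cite{RV,Zhou}. The existence of
solutions of the form (\ref{old}) with $\phi\geq0$ has since been proved by
variational methods \cite{BBR,BBBS}; for the planar problem on a finite
domain see \cite{BM}.

In all these works the integrality of $J/Q$ is built into the ansatz.
Almumin, Heeck, Rajaraman and Verhaaren \cite{AHRV} asked whether it can be
avoided. They found slowly rotating Q-balls at leading order in
perturbation theory, but these are expected to radiate at higher orders.
DeVries, Vassallo and Verhaaren \cite{DVV} recently recovered (\ref{old})
from energy minimization together with further assumptions on the field,
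and left open the existence of solitons with $J\neq NQ$.

Two other lines of work bear on this problem. In non-linear optics one
studies rings of solitons with a staircase phase \cite{DK}, and azimuthally
modulated vortices, some of which have a static intensity pattern
\cite{DSK}. These results are approximate or numerical, and concern two
space dimensions. In the theory of elliptic equations, Musso, Pacard and Wei
\cite{MPW} constructed exact solutions from chains of ground states forming
two concentric polygons joined by spokes. General balanced networks were
treated in \cite{AMPW}, in analogy with Kapouleas' surfaces of constant mean
curvature \cite{Kap}. Those solutions are real, so that they have $J=0$.

Thus, as far as we know, no exact stationary solution with non-integer
$J/Q$ has been established in the $3+1$ dimensional model of \cite{VW}. We
shall prove that \textit{every} real value occurs (Theorem~\ref{main}). We
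take from \cite{MPW} the wheel-shaped arrangement, in which attractive
spokes hold a repulsive rim. The alternating signs along the rim are
replaced by phase steps of $2\pi/3$, so that the rim still repels but also
conducts charge. The current is exponentially small in the spacing of the
Q-balls, and to reach $J/Q$ of order one their number must be exponentially
large. We therefore need estimates that do not depend on this number. We
obtain them by writing the equilibrium conditions as exact conservation
laws on a graph.

Below we first introduce the model and its conservation laws, which already
exclude odd parity. We then study superpositions of distant Q-balls and the
forces and currents between them. Finally, we construct the wheels and
determine their angular momentum. No numerical input is used.

\section{The Model}

We consider the theory of \cite{VW},
\begin{equation}
\label{lag}
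\mathcal{L}=\partial_\mu\Phi\,\partial^\mu\Phi^*
-\lambda\left(|\Phi|^6-a|\Phi|^4+b|\Phi|^2\right),
\qquad \lambda,a>0,\quad b>a^2/4 .
\end{equation}
Q-balls exist for frequencies $\omega>0$ in the range\footnote{The reduced
equations of \cite{VW} correspond to replacing $\lambda$ by $2\lambda$ in
ours.}
\begin{equation}
\label{window}
\lambda(b-a^2/4)<\omega^2<\lambda b .
\end{equation}
We set
\begin{equation}
\label{ansatz}
\Phi=\frac{\kappa}{\sqrt{2a\lambda}}\,u(\kappa x)\,e^{i\omega t},\qquad
\kappa=\sqrt{\lambda b-\omega^2},\qquad
\beta=\frac{3\kappa^2}{4a^2\lambda},
\end{equation}
where $u$ is complex and no spatial symmetry is assumed. The
energy-momentum tensor is then independent of time, the range
(\ref{window}) becomes $0<\beta<3/16$, and the field equation reads
\begin{equation}
\label{eq}
R[u]\equiv-\Delta u+u-f(u)=0,\qquad f(u)=|u|^2u-\beta|u|^4u .
\end{equation}
By a \textit{soliton} we mean a smooth non-zero solution for which $u$ and
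$\nabla u$ decay exponentially. Its energy is finite. With the current
$Y=\im(\bar u\nabla u)$ and the notation $x\wedge y=x_1y_2-x_2y_1$, its
charge and angular momentum are
\begin{equation}
\label{QJ}
Q=\frac{\omega}{a\lambda\kappa}\,\CQ,\quad
J=\frac{\omega}{a\lambda\kappa}\,\CJ,\qquad
\CQ=\int|u|^2\,\ud^3x,\quad \CJ=\int x\wedge Y\,\ud^3x .
\end{equation}

We shall also need the stress tensor
\begin{equation}
\sigma_{ll'}=\re(\partial_l\bar u\,\partial_{l'}u)-\delta_{ll'}
\left(\tfrac12|\nabla u|^2+\tfrac12|u|^2-\tfrac14|u|^4
+\tfrac{\beta}{6}|u|^6\right).
\end{equation}
For any smooth $u$, differentiation gives
\begin{equation}
\label{div}
\partial_{l'}\sigma_{l'l}=-\re\big(\overline{R[u]}\,\partial_lu\big),
\qquad \nabla\cdot Y=-\re\big(\overline{R[u]}\,iu\big).
\end{equation}
For a soliton $Y_l=\nabla\cdot(x_lY)$. The total momentum therefore
vanishes, and $J$ does not depend on the choice of origin.

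These identities settle the question of parity. Suppose that a soliton is
odd in $x_3$. On the plane $x_3=0$ we have $u=0$, and hence
$\sigma_{33}=\frac12|\partial_3u|^2$. Integration of the first identity in
(\ref{div}) over $x_3>0$ gives
\begin{equation}
\int_{x_3=0}|\partial_3u|^2\,\ud x_1\ud x_2=0 .
\end{equation}
The function $v$ equal to $u$ for $x_3>0$ and to zero otherwise then
belongs to $H^2$ and obeys $|\Delta v|\leq C|v|$. By the unique
continuation theorem, such a function vanishes identically if it vanishes
on an open set \cite{RS}. Hence \textit{there are no solitons of odd
parity}. This argument is not new: it underlies the half-space theorem of
Esteban and Lions \cite{EL}, and non-spinning Q-ball dipoles were excluded
in \cite{CHRS}. We record it because it applies equally to $N\neq0$. The
flat space configurations with $P=-1$ described in \cite{VW,KKLS,Zhou}
cannot be exact solutions.

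\section{Fundamental Q-balls and their superpositions}

We use the following published facts, see Theorem 2.2 of \cite{KOPV} and
Theorem 2 of \cite{LRN}.\footnote{These papers treat
$-\Delta P+\beta P=P^3-P^5$, which is (\ref{eq}) for
$P(x)=\sqrt\beta\,w(\sqrt\beta x)$.} For $0<\beta<3/16$, Eq.~(\ref{eq}) has
a unique positive radial solution $w\in H^1$. It is decreasing, it
satisfies $w<\beta^{-1/2}$, and it depends continuously on $\beta$ in
$H^1$. The integral $M=\int w^2\,\ud^3x$ diverges as $\beta\to3/16$.
Finally, $w$ is non-degenerate: the $H^2$ solutions of the linearized
equation
\begin{equation}
\label{lin0}
-\Delta\psi+\psi-f'(w)\psi=0
\end{equation}
are the real linear combinations of $iw$, $\partial_1w$, $\partial_2w$,
$\partial_3w$. Here $f'$ is the derivative of $f$ as a map of
$\mathbb{C}=\mathbb{R}^2$.

From now on $\beta$ ranges over a compact interval $B\subset(0,3/16)$.
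Constants $C$, and those implied by the symbols $O$ and $o$, depend only on
$B$.

Since $w$ is decreasing and $M\leq C$, we have $w\leq Cr^{-3/2}$. Thus
$-\Delta w+w/2\leq0$ outside a fixed ball, and the maximum principle gives
$w\leq Ce^{-r/2}$. With $G=e^{-|x|}/(4\pi|x|)$, the equation $w=G*f(w)$
takes the radial form
\begin{equation}
\label{A}
rw(r)=Ae^{-r}-\int_r^\infty s f(w(s))\sinh(s-r)\,\ud s,\qquad
A=\int_0^\infty s f(w(s))\sinh s\,\ud s .
\end{equation}
As $0<f(w)\leq w^3$, it follows that $A>0$ and
\begin{equation}
\label{tail}
w\leq g\equiv\frac{Ae^{-r}}{r},\qquad
|w-g|+|w'-g'|\leq Ce^{-3r}\quad(r\geq1).
\end{equation}

We need to know that $A^2/M$ really varies with the frequency. On real
continuous radial functions with the norm $\sup e^{r/2}|v|$, the map
$(v,\beta)\mapsto v-G*f(v)$ is polynomial. Its $v$-derivative at $w$ is the
identity plus a compact operator, and is injective by non-degeneracy. By
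(\ref{tail}) and the Arzel\`a--Ascoli theorem, $w$ is continuous in $\beta$
in this norm. The analytic implicit function theorem then shows that $w$,
and with it $A$ and $M$, is analytic in $\beta$. On the other hand,
$w\leq\min(\beta^{-1/2},g)$ implies
$M\leq4\pi\rho^3/(3\beta)+2\pi A^2e^{-2\rho}$ for every $\rho>0$. Since $M$
diverges as $\beta\to3/16$, so do $A^2/M$ and $A$. An unbounded analytic
function is not constant on any interval, which proves the following.

\begin{lemma}
\label{vary}
The positive continuous functions $A^2/M$ and $\omega A^2/\kappa$ are not
constant on any subinterval of (\ref{window}).
\end{lemma}

Let us now place Q-balls with phases $\alpha_j$ at finitely many points
$X_j$ whose mutual distances are at least $d-1$, where $d$ is large. All
estimates below are uniform in the positions, the phases and the
\textit{number} of the points, and $o(1)$ refers to $d\to\infty$. Put
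\begin{equation}
w_j=e^{i\alpha_j}w(|x-X_j|),\qquad W=\sum_jw_j,\qquad
Z_{j0}=iw_j,\qquad Z_{jl}=\partial_lw_j\quad(l=1,2,3).
\end{equation}
Let $r(x)=\min_j|x-X_j|$, and let $V_j=\{x:|x-X_j|=r(x)\}$ be the Voronoi
cell of $X_j$. We work with continuous functions of finite norm
\begin{equation}
\|h\|=\sup_x e^{\eta r(x)}|h(x)|,\qquad \eta=0.99 .
\end{equation}
Since $|r(x)-r(y)|\leq|x-y|$ and $\eta<1$,
\begin{equation}
\label{conv}
\|G*h\|+\|\nabla G*h\|\leq C\|h\| .
\end{equation}
For $x\in V_j$ and $k\neq j$ one has $|x-X_k|\geq\max(r,d-1-r)$. Also
$\sum_ke^{-(1-\eta)|x-X_k|}\leq C$, because the points are separated. Hence
\begin{equation}
\label{S}
S_j\equiv\sum_{k\neq j}(|w_k|+|\nabla w_k|)\leq Ce^{-\eta\max(r,d-r)}
\quad\text{in }V_j .
\end{equation}
The error $\CE=f(W)-\sum_jf(w_j)$ is bounded in $V_j$ by
$C(|w_j|^2+S_j^2)S_j\leq Ce^{-2\eta r}e^{-\eta(d-r)}$, so that
\begin{equation}
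\label{err}
\|\CE\|\leq Ce^{-\eta d}.
\end{equation}

We remove this error, up to zero modes, by the standard Lyapunov--Schmidt
method in weighted norms (compare \cite{MPW,AMPW}). Fix a smooth radial
function $\chi$, positive in the open unit ball and zero outside it. Let
$\chi_j=\chi(x-X_j)$ and $\langle u,v\rangle=\re\int\bar uv\,\ud^3x$. For
each $j$ the matrix $\langle\chi_jZ_{jl},Z_{jl'}\rangle$ is diagonal, with
diagonal entries at least $1/C$. Consider the following linear problem for
a function $\psi$ and real numbers $c_{jl}$:
\begin{equation}
\label{lin}
L\psi\equiv-\Delta\psi+\psi-f'(W)\psi=h+\sum_{j,l}c_{jl}\chi_jZ_{jl},
\qquad \langle\psi,\chi_jZ_{jl}\rangle=0 .
\end{equation}
We claim that, for large $d$,
\begin{equation}
\label{apriori}
\|\psi\|+\|\nabla\psi\|+\max|c_{jl}|\leq C\|h\| .
\end{equation}

To see this, pair (\ref{lin}) with $\zeta_jZ_{jl}$, where the cutoff
$\zeta_j$ equals $1$ for $|x-X_j|\leq d/4$ and $0$ for $|x-X_j|\geq d/3$.
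The operator $L$ is symmetric, and $L(\zeta_jZ_{jl})$ is $o(1)$ in $L^1$ by
(\ref{lin0}), (\ref{tail}) and (\ref{S}). Therefore
\begin{equation}
\label{c}
\max|c_{jl}|\leq C\|h\|+o(1)\|\psi\| .
\end{equation}
In view of (\ref{conv}) and (\ref{c}) it suffices to bound $\|\psi\|$. If
this were impossible, there would be a sequence of configurations with
$d\to\infty$, $\beta$ convergent, $\|\psi\|=1$ and $\|h\|\to0$. Along it
$\max|c_{jl}|\to0$, and $\nabla\psi$ is bounded. Choose any one point $X_j$
in each configuration. A subsequence of $e^{-i\alpha_j}\psi(X_j+\cdot)$
converges locally uniformly to a bounded solution of (\ref{lin0}). The
limit satisfies $\psi_\infty=G*(f'(w)\psi_\infty)$, so it lies in $H^2$. It
then vanishes, by non-degeneracy and the orthogonality conditions. As the
points were chosen arbitrarily, $\psi\to0$ uniformly on $\{r\leq\rho\}$ for
each fixed $\rho$. Since $|f'(W)|\leq Ce^{-r}$, we get
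$\|f'(W)\psi\|\to0$. Now (\ref{conv}) and (\ref{lin}) give $\|\psi\|\to0$,
a contradiction. This proves (\ref{apriori}).

After convolution with $G$, the system (\ref{lin}) for the pair $(\psi,c)$
has the form identity plus compact operator. It is injective by
(\ref{apriori}), and hence uniquely solvable for every $h$. We apply this
with
\[
h=\CE+\big[f(W+\psi)-f(W)-f'(W)\psi\big].
\]
On the ball $\|\psi\|\leq\rho_0\leq1$ the bracket has norm at most
$C\|\psi\|^2$ and Lipschitz constant at most $C\rho_0$. For a fixed small
$\rho_0$ and large $d$, the contraction principle and (\ref{err}) give a
unique solution in this ball. It is smooth by elliptic regularity.
Uniqueness implies that it shares the symmetries of the configuration.
Together with local elliptic estimates and the Arzel\`a--Ascoli theorem,
uniqueness also implies continuous dependence on the parameters. We have
obtained the following result.

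\begin{lemma}
\label{glue}
For large $d$ there is a smooth field $u=W+\psi$ such that
\begin{equation}
\label{proj}
R[u]=\sum_{j,l}c_{jl}\chi_jZ_{jl},\qquad
\|\psi\|+\|\nabla\psi\|\leq Ce^{-\eta d}.
\end{equation}
In particular $|u|+|\nabla u|\leq Ce^{-\eta r}$. The field depends
continuously, in $C^1_{\rm loc}$, on $X_j$, $\alpha_j$ and $\beta$. It is
invariant under every isometry, possibly combined with complex conjugation,
which permutes the $w_j$.
\end{lemma}

\section{Forces and currents between Q-balls}

It remains to choose the positions and phases so that all $c_{jl}$ vanish.
Let $e_{jk}$ be the unit vector pointing from $X_j$ to $X_k$. For the field
of Lemma~\ref{glue} we define the force and the current between two cells
by
\begin{equation}
F_{jk}=-\frac{1}{4\pi A^2}\int_{V_j\cap V_k}\sigma\,e_{jk}\,\ud S,\qquad
I_{jk}=\frac{1}{4\pi A^2}\int_{V_j\cap V_k}Y\cdot e_{jk}\,\ud S .
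\end{equation}
Both are exactly antisymmetric in $j,k$. By dominated convergence they are
continuous in the parameters. Suppose that they obey Kirchhoff's laws,
\begin{equation}
\label{K}
\sum_kF_{jk}=0,\qquad\sum_kI_{jk}=0\qquad\text{for all }j .
\end{equation}
Integrating (\ref{div}) over $V_j$, we find that
$\sum_lc_{jl}\chi_jZ_{jl}$ is orthogonal to $iu$ and to the three
derivatives of $u$. On the support of $\chi_j$ these four functions equal
$Z_{jl}+o(1)$, and so $c_{jl}=0$. Thus \textit{if (\ref{K}) holds, then $u$
is an exact soliton}.

We shall call a configuration a \textit{network} if
\begin{itemize}
\item[(i)] each pair of points is either \textit{bonded}, with distance in
$[d-1,d+2]$, or has distance at least $1.2\,d$;
\item[(ii)] no three points are pairwise bonded.
\end{itemize}
Consider two points of a network at distance $s$. Their common face lies in
the bisecting plane. There $\ud S=2\pi r\,\ud r$ after angular integration,
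with $r\geq s/2$ the distance to either point. Since
$|\sigma|+|Y|\leq Ce^{-2\eta r}$ on the face,
\begin{equation}
\label{far}
|F_{jk}|+|I_{jk}|\leq Ce^{-0.98\,s}.
\end{equation}

For a bonded pair we need the leading term. Any third point is at distance
at least $1.2\,d$ from one member of the pair. Its distance from a point of
the disc $r<0.6\,d$ in the bisecting plane is then at least $1.2\,d-r>r$,
so the disc belongs to the face. Let $\theta=\alpha_k-\alpha_j$. By
(\ref{tail}), (\ref{proj}) and the summation used in (\ref{S}), on the disc
\begin{equation}
\label{two}
e^{-i\alpha_j}u=g(|x-X_j|)+e^{i\theta}g(|x-X_k|)
+O\big(e^{-\eta(1.2d-r)}\big),
\end{equation}
and likewise for the gradient. We drop the remainder in (\ref{two}), drop
the quartic and sextic terms of $\sigma$, and replace the face by the whole
plane. Each of these steps changes the fluxes by $O(d^2e^{-1.2\eta d})$.

The two tails in (\ref{two}) have equal values and equal tangential
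derivatives on the plane. Their normal derivatives are $\pm g_\perp$, where
$g_\perp=sg'/(2r)$. The integrands thus become
\begin{equation}
\sigma e_{jk}=\big[2g_\perp^2-(1+\cos\theta)(g'^2+g^2)\big]e_{jk},\qquad
Y\cdot e_{jk}=-2gg_\perp\sin\theta .
\end{equation}
The integrals are elementary, because
\[
r(g'^2+g^2)=-A^2\frac{\ud}{\ud r}
\Big[e^{-2r}\Big(\frac1r+\frac1{2r^2}\Big)\Big],\qquad
\frac{g'^2}{r}=-A^2\frac{\ud}{\ud r}
\Big[e^{-2r}\Big(\frac1{2r^3}+\frac1{4r^4}\Big)\Big].
\]
In terms of
\begin{equation}
p(s)=e^{-s}\Big(\frac1s+\frac1{s^2}\Big),\qquad q(s)=\frac{e^{-s}}{s},
\end{equation}
one finds $\int2g_\perp^2\,\ud S=\int(g'^2+g^2)\,\ud S=4\pi A^2p(s)$ and
$-\int2gg_\perp\,\ud S=4\pi A^2q(s)$. The outcome is as follows.

\begin{lemma}
\label{bond}
For a bond of length $s$ and phase step $\theta$ in a network,
\begin{equation}
\label{law}
F_{jk}=p(s)\cos\theta\;e_{jk}+O(e^{-1.15d}),\qquad
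I_{jk}=q(s)\sin\theta+O(e^{-1.15d}).
\end{equation}
\end{lemma}

This dependence of the force and of the charge transfer on the relative
phase is familiar from Q-ball dynamics \cite{BS,BFS}. What we shall use is
that the errors are attached to antisymmetric fluxes, and do not grow with
the size of the network.

\section{Spinning Q-wheels}

Our network lies in the plane $x_3=0$. It consists of a small regular
12-gon, the \textit{hub}, twelve radial \textit{spokes} of $m$ bonds each,
and a \textit{rim} with twelve sides of $2n$ bonds each. Here $n$ is any
multiple of $3$ with
\begin{equation}
\label{n}
n\geq e^{d/4},
\end{equation}
while $m$ will be fixed shortly.

Let $e_1,e_2$ be the coordinate unit vectors, and put
\begin{equation}
e_*=\cos\tfrac{\pi}{12}\,e_1+\sin\tfrac{\pi}{12}\,e_2,\qquad
\mu=2\sin\tfrac{\pi}{12}.
\end{equation}
We impose invariance under $x_3\to-x_3$, and under the reflections in the
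vertical planes through $e_1$ and through $e_*$, the last two being
combined with complex conjugation. It then suffices to specify one spoke
$z_0,\dots,z_m$ and half a side $y_0,\dots,y_n$. We set
\begin{equation}
z_0=\frac{s_0}{\mu}\,e_*,\qquad z_k=z_{k-1}+s_ke_*,\qquad
y_n=z_m,\qquad y_{k-1}=y_k-h_ke_1-t_ke_2 .
\end{equation}
The images of $z_0$ form the hub, whose bonds have length $s_0$. All points
of the spoke have phase zero, and the phase increases by $\theta_k$ from
$y_{k-1}$ to $y_k$. The variables
$\xi=(s_0,\dots,s_m;\,h_1,t_1,\theta_1,\dots,h_n,t_n,\theta_n)$ are subject
to two linear closing conditions,
\begin{equation}
\label{close}
2\sum_{k=1}^nt_k=s_0+\mu\sum_{k=1}^ms_k,\qquad
\sum_{k=1}^n\theta_k=\frac{2\pi n}{3}.
\end{equation}
They ensure that $y_0$ lies on the $x_1$-axis and has phase zero modulo
$2\pi$.

We first find the equilibrium with the errors in (\ref{law}) neglected. For
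$|t-d|\leq1$ and $\theta$ near $2\pi/3$, define $T$, $\ell_0$, $\ell_1$ by
\begin{equation}
\label{T}
T=-p(t)\cos\theta>0,\qquad p(\ell_0)=T,\qquad p(\ell_1)=\mu T .
\end{equation}
Let $\xi^\circ(t,\theta)$ be the vector with $s_0=\ell_0$ and, for
$k\geq1$, $s_k=\ell_1$, $h_k=0$, $t_k=t$, $\theta_k=\theta$. Since
$-p'/p=1+1/s+O(s^{-2})$, both lengths equal $t+O(1)$, and
\begin{equation}
\label{dl}
\partial_t\ell_{0,1}=1+O(d^{-2}),\qquad\partial_\theta\ell_{0,1}=O(1).
\end{equation}
At $(t,\theta)=(d,2\pi/3)$ we have
\begin{equation}
\ell_0=d+\ln2+O(1/d),\qquad \ell_1=d+\Lambda+O(1/d),\qquad
\Lambda=\ln(2/\mu)\in(1,\tfrac32).
\end{equation}
The failure of $\xi^\circ$ to satisfy the first closing condition is
measured by
\begin{equation}
D(t,\theta)=\frac{\ell_0+\mu m\ell_1}{2n}-t .
\end{equation}
We choose the integer $m$ so as to minimize $|D(d,2\pi/3)|$. Then
\begin{equation}
\label{m}
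D(d,2\pi/3)=O(d/n),\qquad
\frac{\mu m}{2n}=1-\frac{\Lambda}{d}+O(d^{-2}),
\end{equation}
and (\ref{dl}) gives\footnote{This non-degeneracy plays the role of the
closability condition of \cite{AMPW}.}
\begin{equation}
\label{dD}
\partial_tD=-\frac{\Lambda}{d}+O(d^{-2}),\qquad\partial_\theta D=O(1).
\end{equation}

Put $\delta=e^{-d/10}$, and let $|\cdot|_\infty$ be the maximum norm. Let
$\CK$ be the compact convex set of all $\xi$ which satisfy (\ref{close})
and
\begin{equation}
|\xi-\xi^\circ(d,2\pi/3)|_\infty\leq e^{-d/20}.
\end{equation}
Given any vector $v$ with $|v|_\infty\leq\delta$, we can choose
$(t,\theta)$ so that
\begin{equation}
\label{Xi}
\Xi(v)\equiv\xi^\circ(t,\theta)+v
\end{equation}
satisfies (\ref{close}). Indeed, the second condition determines $\theta$,
with $|\theta-2\pi/3|\leq\delta$. Since $m\leq Cn$, the first one then
prescribes for $D(t,\theta)$ a value which is $O(\delta)$. By (\ref{n}),
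(\ref{m}) and (\ref{dD}) there is exactly one such $t$ in $[d-1,d+1]$, and
$t-d=O(d\,\delta)$. The map $\Xi$ is therefore well defined and continuous,
and for large $d$ it takes values in $\CK$. In particular $\CK$ is not
empty. None of $m$, $\CK$, $\Xi$ depends on $\beta$.

Next we check that every $\xi\in\CK$ describes a network, whose bonds are
those of the hub, the spokes and the rim. These have lengths in $[d-1,d+2]$
and form no triangles. The bonds of each side are parallel, up to an angle
$o(1)$, to the corresponding side of a regular 12-gon. For the other pairs
we use the fact that two points at distances $\rho,\rho'$ from a vertex,
and subtending there an angle $\gamma$, are at least
$(\rho+\rho')\sin(\gamma/2)$ apart. There are four cases.
\begin{itemize}
\item[(a)] Non-adjacent points of the same spoke or side are at least
$(2-o(1))d$ apart.
\item[(b)] Two chains meeting at a corner of the rim make an angle of at
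least $75^\circ-o(1)$. Their other points are more than $1.2\,d$ apart,
since $2\sin37.5^\circ>1.21$.
\item[(c)] For points on different spokes we take the origin as the vertex,
so that $\rho,\rho'\geq d/\mu$. On neighboring spokes, the hub bond
excepted, $\rho+\rho'\geq2d/\mu+d$, and the distance is at least
$(1+\mu/2)d>1.25\,d$. On other pairs of spokes it is at least
$d/\mu>1.9\,d$.
\item[(d)] A side and a chain which does not meet it are at least $nd/C$
apart.
\end{itemize}
The same list shows that \textit{two points at distance $s$ are joined by a
path of at most $Cs/d$ bonds}. In cases (a)--(c) one goes along the chain,
through the corner, or through the hub. In case (d) it is enough that the
whole graph has at most $Cn$ bonds.

This property allows us to transfer all fluxes to the bonds. For each
non-bonded pair we divide $F_{jk}$ and $I_{jk}$ equally among the shortest
paths from $X_j$ to $X_k$ in the graph, and add each share to every
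oriented bond of its path. The resulting bond fluxes $\tilde F$, $\tilde I$
are antisymmetric, respect the symmetries, and have the same sum at every
vertex as $F$, $I$. It is thus sufficient to verify (\ref{K}) for them.

For an integer $K\geq1$, a pair with $Kd\leq s<(K+1)d$ can contribute to a
given bond only if both its points lie within $CKd$ of that bond. There are
at most $CK^4$ such pairs. By (\ref{far}) the total addition to the bond is
at most
\begin{equation}
C\sum_{K\geq1}K^4e^{-0.98\max(1.2,K)\,d}=O(e^{-1.15d}).
\end{equation}
Hence $\tilde F$ and $\tilde I$ also obey (\ref{law}).

The symmetries restrict these fluxes. No force has an $x_3$-component.
Under a reflection combined with conjugation, forces are reflected and
currents change sign. On a spoke, therefore, the force is radial and the
current vanishes. On the hub the force is directed along the bond, and the
counterclockwise current is the same in all twelve bonds.

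We now define \textit{apparent} coordinates $\hat\xi$ as those for which
the leading terms of (\ref{law}) reproduce the true fluxes exactly. On the
hub and the spoke this means $p(\hat s_k)=|\tilde F|$. On a rim bond it
means that $\tilde F$ and $\tilde I$ equal the leading terms evaluated at
$(\hat h_k,\hat t_k,\hat\theta_k)$. To see that this is possible, write
$h_k=s\sin\gamma$ and $t_k=s\cos\gamma$. The three leading terms, divided
by $q(d)$ and regarded as functions of $(s-d,\gamma,\theta)$, converge
locally in $C^1$ as $d\to\infty$ to
\begin{equation}
e^{-(s-d)}\,(\cos\theta\sin\gamma,\ \cos\theta\cos\gamma,\ \sin\theta).
\end{equation}
This map has a non-zero Jacobian at $(0,0,2\pi/3)$. For large $d$ there is
thus a local inverse on a fixed neighborhood, with bounded Lipschitz
constant. The same holds for $p(s)/q(d)$ as a function of $s-d$. After
division by $q(d)$ the errors in (\ref{law}) are $O(d\,e^{-0.15d})$, and
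the return from $\gamma$ to $h_k,t_k$ costs at most another factor $Cd$.
Consequently $\hat\xi$ is a continuous function of
$(\xi,\beta)\in\CK\times B$, and
\begin{equation}
|\xi-\hat\xi|_\infty\leq Cd^2e^{-0.15d}\leq\delta .
\end{equation}

By Brouwer's theorem the continuous map
\begin{equation}
\label{map}
\CK\to\CK,\qquad\xi\mapsto\Xi(\xi-\hat\xi)
\end{equation}
has a fixed point. According to (\ref{Xi}), at any fixed point
$\hat\xi=\xi^\circ(t,\theta)$ for some $(t,\theta)$. With $T$ given by
(\ref{T}), the fluxes are then exactly
\begin{equation}
\begin{array}{lll}
\tilde F=-Te_2,\quad&\tilde I=q(t)\sin\theta\quad&
\text{from $y_{k-1}$ to $y_k$},\\
\tilde F=\mu Te_*,&\tilde I=0&\text{from $z_{k-1}$ to $z_k$},\\
\tilde F=-Te_2&&\text{from $z_0$ to its mirror image in the $x_1$-axis}.
\end{array}
\end{equation}
The counterclockwise current is constant along the rim and constant along
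the hub, and there is no current in the spokes. So the currents balance at
every vertex. The forces balance at the interior points of the spokes and
of the sides, including $y_0$. Finally, let $e_2'$ be the mirror image of
$e_2$ in the line spanned by $e_*$, so that $e_2+e_2'=\mu e_*$. The sum of
the forces at the corner $y_n$ is $T(e_2+e_2')-\mu Te_*=0$, and the sum at
$z_0$ is the negative of this expression. Thus (\ref{K}) holds everywhere,
and we arrive at the following conclusion.

\begin{theorem}
\label{wheel}
For all sufficiently large $d$, every multiple $n$ of $3$ with
$n\geq e^{d/4}$, and every $\beta\in B$, the map (\ref{map}) has a fixed
point. At each fixed point the field of Lemma~\ref{glue} is an exact
soliton.
\end{theorem}

We call these solutions Q-wheels.

\section{The spectrum of the angular momentum}

A Q-wheel has $24n+12m$ constituents. By (\ref{S}) and (\ref{proj}), each
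cell contributes $M+o(1)$ to $\CQ$. Using (\ref{m}) we obtain
\begin{equation}
\label{Qas}
\CQ=24\,(1+1/\mu)\,M\,n\,(1+o(1)).
\end{equation}

To compute $\CJ$, note that $\im(\bar w_j\nabla w_j)=0$. Eqs.~(\ref{S}) and
(\ref{proj}) therefore give
\begin{equation}
\label{Y}
|Y|\leq Ce^{-\eta\max(2r,d)} .
\end{equation}
Since $\nabla\cdot Y=0$, we may write in $V_j$
\[
x\wedge Y=(x-X_j)\wedge Y+\nabla\cdot\big[(X_j\wedge x)\,Y\big].
\]
The first term contributes $O(d^4e^{-\eta d})$ per cell. The second yields
surface integrals, in which the face $V_j\cap V_k$ appears with the
integrand
\[
\big[(X_j-X_k)\wedge x\big]\,Y\cdot e_{jk}
=\big[X_j\wedge X_k+(X_j-X_k)\wedge(x-X_j)\big]\,Y\cdot e_{jk}.
\]
The last wedge product is at most $2r^2$ in modulus. By (\ref{Y}) it
contributes $O(s^3e^{-\eta s})$ for a pair at distance $s$, and hence
$O(d^3e^{-\eta d})$ per cell. Thus
\begin{equation}
\label{Jsum}
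\CJ=4\pi A^2\sum_{j<k}I_{jk}\,X_j\wedge X_k+O(nd^4e^{-\eta d}).
\end{equation}

By Lemma~\ref{bond}, each counterclockwise rim bond carries the current
$\frac{\sqrt3}{2}q(d)(1+o(1))$. For these bonds the products
$X_j\wedge X_k$ are positive, and they add up to twice the area enclosed by
the rim. Up to a factor $1+o(1)$, this area is that of a regular 12-gon of
side $2nd$, namely $12(2+\sqrt3)n^2d^2$.

For all other pairs we use $|X_j\wedge X_k|\leq Cnd\,s$. The hub and spoke
bonds have no phase step, so that (\ref{far}) and (\ref{law}) bound the
total contribution of these pairs by $Cn^2d^2e^{-1.15d}$. This is
negligible compared with the rim, and by (\ref{n}) so is the remainder in
(\ref{Jsum}). The result is
\begin{equation}
\label{Jas}
\CJ=48\pi(3+2\sqrt3)\,A^2\,n^2d\,e^{-d}\,(1+o(1)),
\end{equation}
and therefore
\begin{equation}
\label{ratio}
\frac JQ=\frac{2\pi(3+2\sqrt3)}{1+1/\mu}\;\frac{A^2}{M}\;
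n\,d\,e^{-d}\,(1+o(1)).
\end{equation}
These formulas hold uniformly in $\beta\in B$, in $n$ subject to (\ref{n}),
and in the choice of the fixed point.

We are still free to choose $n$. Given $\tau>0$, let $n$ be a multiple of
$3$ nearest to $\tau e^d/d$. As $d\to\infty$, $J/Q$ then converges
uniformly on $B$ to $\tau H(\beta)$, where $H$ is a positive constant times
$A^2/M$. If instead $n$ is a multiple of $3$ nearest to
$(\tau e^d/d)^{1/2}$, then $J$ converges to $\tau H(\beta)$, where $H$ is
now a positive constant times $\omega A^2/\kappa$. Both choices satisfy
(\ref{n}). At a fixed frequency, either quantity can thus be brought
arbitrarily close to any positive number.

To attain a given value $\nu>0$ exactly, we let the frequency vary. Denote
by $\Theta(\xi,\beta)$ the quantity in question, $J/Q$ or $J$, evaluated
from (\ref{QJ}) for the field of Lemma~\ref{glue}. It is a continuous
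function, whether or not this field solves (\ref{eq}). By Lemma~\ref{vary},
any given interval contains points $\beta_0,\beta_1$ with
$H(\beta_0)<H(\beta_1)$. We choose $\tau$ so that
\begin{equation}
\label{between}
\tau H(\beta_0)<\nu<\tau H(\beta_1),
\end{equation}
and put $\beta_\varsigma=(1-\varsigma)\beta_0+\varsigma\beta_1$. Let
$\Pi$ be the nearest point projection of $\mathbb{R}$ onto $[0,1]$. For
large $d$ the map
\begin{equation}
(\xi,\varsigma)\mapsto
\Big(\Xi\big(\xi-\hat\xi(\xi,\beta_\varsigma)\big),\
\Pi\big(\varsigma+\nu-\Theta(\xi,\beta_\varsigma)\big)\Big)
\end{equation}
sends $\CK\times[0,1]$ continuously into itself, and so has a fixed point.
Its first component is a fixed point of (\ref{map}). The corresponding
field is thus a Q-wheel, and $\Theta=\tau H(\beta_\varsigma)+o(1)$. The
second component would require $\Theta\geq\nu$ if $\varsigma=0$, and
$\Theta\leq\nu$ if $\varsigma=1$. Both are excluded by (\ref{between}).
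Hence $0<\varsigma<1$, and then $\Theta=\nu$.

The charge (\ref{Qas}) diverges as $d\to\infty$, so that we obtain
infinitely many different solutions. Replacing $u$ by $\bar u$ preserves
$Q$ and reverses $J$. This completes the proof of our main result.

\begin{theorem}
\label{main}
Consider the theory (\ref{lag}). For every real $\nu\neq0$ and every open
interval of frequencies inside (\ref{window}), there are infinitely many
stationary solitons (\ref{ansatz}), with frequency in this interval and
with different charges, for which
\[
J=\nu Q .
\]
There are also infinitely many for which $J=\nu$. At each fixed frequency
in (\ref{window}), the values of $J/Q$ and the values of $J$ taken by
solitons both form dense subsets of $\mathbb{R}$.
\end{theorem}

The remaining value, $\nu=0$, belongs to the fundamental Q-ball.

\section{Conclusions}

We set out to determine which angular momenta are allowed for stationary
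solitons of the sextic Q-ball model, and have found that all are. This
holds for $J$ as well as for $J/Q$, and it includes the slow regime
$0<J\ll Q$, where only approximate solutions were available. The relation
$J=NQ$ expresses the axial symmetry of the ansatz (\ref{old}), and it is
lost when that symmetry is reduced to a discrete one. The field equations
do, on the other hand, forbid odd parity.

The angular momentum of a Q-wheel has the same origin as that of a spinning
Q-ball: the phase winds around the axis while advancing in time. The
constituents are at rest and nothing is radiated. Q-wheels are nevertheless
composite objects of large charge, and their current loop makes them
similar to vortons \cite{RV}. Our theorem does not say that a single Q-ball
can be set into slow stationary rotation, and it does not allow $J$ and $Q$
to be prescribed together. Nor have we shown that Q-wheels are stable. We
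expect that they are not, because the rim is under compression. In
particular, there is no conflict with the discussion of energy minimizers
in \cite{DVV}. Whether there are \textit{stable} solitons with non-integer
$J/Q$ remains open.

\end{document}
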